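\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ph}{\widehat{P}}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\allowdisplaybreaks

\title[Okada's $(q,t)$-hook formula]{Weighted words and Okada's $(q,t)$-hook formula for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Okada's conjectured $(q,t)$-deformation of the hook product formula for all $d$-complete posets. It follows from a general identity for tuples of heaps in the Weyl group of a symmetrisable Kac--Moody algebra, which also gives multiply laced hook formulas and a family of Selberg-type integrals. The proof resembles Dousse's inductive form of the method of weighted words.
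\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a finite poset. A $P$-partition is a map $\sigma:P\to\N=\{0,1,2,\dots\}$ such that $\sigma(u)\geq\sigma(v)$ whenever $u\prec v$. If every element $u$ has a colour $c(u)$, we attach a variable to each colour and write $z^\sigma=\prod_{u\in P}z_{c(u)}^{\sigma(u)}$. When $P$ is a Young diagram with its top left cell as maximum, $P$-partitions are reverse plane partitions. In 1981, Gansner~\cite{Gansner} refined Stanley's formula for their generating function as follows.

\begin{theorem}[Gansner]
Colour the cells of a Young diagram $P$ by their diagonals, and let $z[H(u)]$ be the product of the variables $z_{c(v)}$ over the cells $v$ in the hook of $u$. Then
\begin{equation}\label{hook}
\sum_{\sigma}z^\sigma=\prod_{u\in P}\frac{1}{1-z[H(u)]},
\end{equation}
where the sum is over all $P$-partitions.
\end{theorem}

Young diagrams, shifted Young diagrams and rooted trees are examples of Proctor's $d$-complete posets, which are built from fifteen irreducible classes~\cite{Proctor1}. A connected $d$-complete poset has a maximum, a rank function $\rk$, a canonical colouring by the vertices of a tree called its top tree, and a hook monomial $z[H(u)]$ for each element $u$. What we need about these notions is recalled in Proposition~\ref{dictionary}.

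\begin{theorem}[Peterson--Proctor]
Equation~\eqref{hook} holds for every connected $d$-complete poset.
\end{theorem}

For proofs and extensions, see Nakada~\cite{Nakada} and Naruse and Okada~\cite{NO}.

In 2010, Okada~\cite{Okada} proposed a deformation of this theorem in the spirit of Macdonald polynomials. Write $(x;q)_\infty=\prod_{j\geq0}(1-xq^j)$ and $(x;q)_n=(x;q)_\infty/(xq^n;q)_\infty$ for $n\in\Z$, and put
$$f(n;m)=\frac{(t^{m+1};q)_n}{(qt^m;q)_n},\qquad
F(x;t)=\frac{(tx;q)_\infty}{(x;q)_\infty}=\sum_{n\geq0}\frac{(t;q)_n}{(q;q)_n}x^n.$$
Let $\Ph$ be $P$ with a new maximum, on which $\sigma$ vanishes. It is given a new colour, adjacent only to the colour of the maximum of $P$. For $u\prec v$ in $\Ph$, abbreviate $n=\sigma(u)-\sigma(v)$ and $\delta=(\rk v-\rk u)/2$, and define
$$W_P(\sigma)=\prod_{\substack{u\prec v\\ c(u),\,c(v)\text{ adjacent}}}f\left(n;\delta-\tfrac12\right)
\prod_{\substack{u\prec v\\ c(u)=c(v)}}\frac{1}{f(n;\delta)f(n;\delta-1)}.$$

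\begin{conjecture}[Okada]\label{conj}
For every connected $d$-complete poset $P$,
$$\sum_\sigma W_P(\sigma)z^\sigma=\prod_{u\in P}F(z[H(u)];t).$$
\end{conjecture}

The case $t=q$ is~\eqref{hook}. Okada proved the conjecture for rooted trees and for ordinary and shifted Young diagrams, and Ishikawa~\cite{Ishikawa} proved it for two further irreducible classes, the birds and the banners. Sums of the same shape occur as vertex functions of zero-dimensional quiver varieties. In that setting, product formulas were obtained by Dinkins and Smirnov~\cite{DS} in type $A$ and by Dinkins and Jang~\cite{DJ} in type $D$. Dinkins, Krylov and Lance~\cite{DKL} conjectured a general factorisation and gave an inductive approach through slant sums. We know of no earlier proof of Conjecture~\ref{conj} in general.

Products of factors $F$ also arise in the theory of overpartitions. Dousse~\cite{Dousse} showed that certain coloured overpartitions with difference conditions are generated by $\prod_{k=1}^r(-u_k;q)_\infty/(du_k;q)_\infty$. She keeps the colours as free variables, as in the method of weighted words of Alladi and Gordon~\cite{AG}, and detaches one factor of the product at a time. To do so, she multiplies the generating function by a quotient of infinite products, shows that its coefficients obey the same recurrence as a sequence built from a smaller problem, and obtains the missing factor from a limit.

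Our proof of Conjecture~\ref{conj} has a similar shape. The smaller problem is obtained by deleting the last letter of a word of colours, and its colour variables differ from the original ones by a reflection. The argument proves more than the conjecture, and we now give the notation for the general statement.

Let $I$ be a finite set of colours, indexing the simple roots $\alpha_i$ of a symmetrisable Kac--Moody algebra. Scale the invariant form so that $(\alpha_i,\alpha_i)=2d_i$ with positive integers $d_i$. We write
$$\langle\mu,i\rangle=(\mu,\alpha_i)/d_i,\qquad s_i\mu=\mu-\langle\mu,i\rangle\alpha_i,\qquad z^{\sum n_i\alpha_i}=\prod z_i^{n_i}.$$
Let $\lambda$ be a dominant weight, so that $\langle\lambda,i\rangle\in\N$ for all $i$. We call a word $i_1\cdots i_N$ of colours \emph{$\lambda$-admissible} if
$$\epsilon_p(\lambda):=\langle s_{i_{p-1}}\cdots s_{i_1}\lambda,i_p\rangle\in\{0,1\}\qquad(1\leq p\leq N).$$
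Its \emph{heap} is the set $P(\lambda)=\{p:\epsilon_p(\lambda)=1\}$, where $p$ has colour $c(p)=i_p$ and $\alpha(p)=\alpha_{i_p}$. We obtain $\Ph(\lambda)$ by adding a colourless element $0$, the \emph{top}, with $\alpha(0)=-\lambda$. The order is generated by the relations $u\prec v$ for integers $u>v$ with $(\alpha(u),\alpha(v))\neq0$.

Suppose that the word is admissible for each of the dominant weights $\lambda_1,\dots,\lambda_r$. Let $P$ and $\Ph$ be the disjoint unions of the posets $P(\lambda_h)$ and $\Ph(\lambda_h)$ respectively. Every $P$-partition is extended by $0$ on the $r$ tops. Put
$$\beta_p=s_{i_N}\cdots s_{i_{p+1}}\alpha_{i_p},\qquad m_p=\epsilon_p(\lambda_1)+\cdots+\epsilon_p(\lambda_r).$$

We work over the field $\K=\mathbb{Q}(q^{1/2},\rho^{1/2},y_1,\dots,y_r)$. For $D\in\N$ and $n\in\Z$, define
$$t_D=q\rho^D,\qquad \varphi_D(x;n)=\frac{(t_Dx;q)_n}{(qx;q)_n},\qquad \psi_D(x;n)=\rho^{-Dn/2}\varphi_D(x;n).$$
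As rational functions of $x$, these satisfy $\psi_0=1$ and
\begin{align}
\psi_D(x;m+n)&=\psi_D(x;m)\,\psi_D(q^mx;n),\label{cocycle}\\
\psi_D(x;-n)&=\psi_D(1/(t_Dx);n),\label{reflect}\\
\psi_{2D}(x;n)&=\psi_D(x;n)\,\psi_D(\rho^Dx;n).\label{split}
\end{align}
If $u,v\in\Ph$ are neither both tops nor of the same colour, put $D(u,v)=-(\alpha(u),\alpha(v))\in\N$. The \emph{positions} $\xi_u\in\K$ are defined by giving the top of $\Ph(\lambda_h)$ the position $y_h$ and requiring that
$$\xi_u=t_{D(u,v)}^{1/2}\,\xi_v\quad\text{whenever $v$ covers $u$.}$$
For a $P$-partition $\sigma$, abbreviate $X=\xi_u/\xi_v$, $n=\sigma(u)-\sigma(v)$ and $D=D(u,v)$, and set
$$E(u,v)=\begin{cases}
\dfrac{1}{\psi_{d_i}(X;n)\,\psi_{d_i}(1/X;-n)}&\text{if $u$ and $v$ both have colour $i$,}\\[3mm]
\psi_D\bigl(t_D^{-1/2}X;n\bigr)&\text{otherwise.}
\end{cases}$$
By~\eqref{reflect}, $E(u,v)=E(v,u)$. The weight $w(\sigma)$ is the product of the $E(u,v)$ over all unordered pairs of distinct elements of $\Ph$ which are not both tops. We check in Section~\ref{sec:heaps} that the positions and the weight are well defined.

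\begin{theorem}\label{main}
Let $i_1\cdots i_N$ be admissible for $\lambda_1,\dots,\lambda_r$. Then $\beta_p$ is a positive root whenever $m_p>0$, and
$$\sum_\sigma w(\sigma)z^\sigma=\prod_{p=1}^N\ \prod_{j=0}^{m_p-1}F\left(\rho^{d_{i_p}(j-m_p/2)}z^{\beta_p};\,t_{d_{i_p}}\right).$$
In particular, the sum does not depend on $y_1,\dots,y_r$.
\end{theorem}

For a single heap, the powers of $\rho$ can be absorbed into the colour variables. With the same abbreviations, let
$$W(\sigma)=\prod_{\substack{u\prec v\text{ in }\Ph\\ \text{not of the same colour}}}\varphi_D\bigl(t_D^{-1/2}X;n\bigr)\ \prod_{i\in I}\prod_{\substack{u\prec v\\ c(u)=c(v)=i}}\frac{1}{\varphi_{d_i}(X;n)\,\varphi_{d_i}(X/t_{d_i};n)}.$$

\begin{corollary}\label{oneheap}
If $r=1$, then
$$\sum_\sigma W(\sigma)z^\sigma=\prod_{p\in P}F\bigl(z^{\beta_p};t_{d_{i_p}}\bigr).$$
\end{corollary}

This is a hook formula for every dominant minuscule heap in the sense of Stembridge~\cite{Stembridge}, in which the parameter $t$ depends on the length of the root. Its simply laced case gives the following.

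\begin{theorem}\label{okada}
Conjecture~\ref{conj} is true.
\end{theorem}

For example, let $P$ be the minuscule poset of type $E_7$, which has $27$ elements. When all colour variables equal $z$, Okada's sum is
$$F(z^9;t)\prod_{h=5}^{13}F(z^h;t)\prod_{h=1}^{17}F(z^h;t).$$

With several heaps, Theorem~\ref{main} reaches Weyl group elements which need not be minuscule.

\begin{corollary}\label{finite}
Let $\lambda_1,\dots,\lambda_r$ be minuscule weights of a finite root system, let $s_{i_N}\cdots s_{i_1}$ be any reduced expression, and put $\mu=s_{i_N}\cdots s_{i_1}(\lambda_1+\cdots+\lambda_r)$. Then $i_1\cdots i_N$ is admissible for each $\lambda_h$. With $d_\beta=(\beta,\beta)/2$ and $m_\beta=-(\mu,\beta)/d_\beta$, we have
$$\sum_\sigma w(\sigma)z^\sigma=\prod_{\substack{\beta>0\\ m_\beta>0}}\ \prod_{j=0}^{m_\beta-1}F\left(\rho^{d_\beta(j-m_\beta/2)}z^\beta;\,t_{d_\beta}\right).$$
\end{corollary}

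Finally, letting $q\to1$ in Corollary~\ref{oneheap} evaluates an integral over the order polytope of $P$.

\begin{corollary}\label{selberg}
Let $r=1$, $\kappa\geq0$ and $\theta_i>0$ for $i\in I$, and write $\theta(\sum n_i\alpha_i)=\sum n_i\theta_i$. Let $\mathcal O$ be the set of $x\in(0,1)^P$ such that $x_u<x_v$ for $u\prec v$, and put $x_0=1$. Then
$$\int_{\mathcal O}\prod_{u\in P}x_u^{\theta_{c(u)}-1}\prod_{u\prec v\text{ in }\Ph}\Bigl(1-\frac{x_u}{x_v}\Bigr)^{-\kappa(\alpha(u),\alpha(v))}dx
=\prod_{p\in P}\frac{\Gamma(\theta(\beta_p))\,\Gamma(1+\kappa d_{i_p})}{\Gamma(\theta(\beta_p)+1+\kappa d_{i_p})}.$$
\end{corollary}

This is a Selberg-type evaluation of the kind predicted by Mukhin and Varchenko~\cite{MV}; see Warnaar~\cite{Warnaar} for type $A$. We do not claim their conjecture in full, nor the conjecture of~\cite{DKL}, which includes words that are not admissible.

In Section 2 we describe the structure of heaps and deduce Theorem~\ref{okada} and the three corollaries from Theorem~\ref{main}. Section 3 contains the proof of Theorem~\ref{main}.

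\section{Hook formulas and integrals}

\subsection{The structure of heaps}\label{sec:heaps}
Fix a colour $i$, and write $d=d_i$, $t=t_d$ and $\psi=\psi_d$. An element $v\in\Ph$ is a \emph{neighbour} if $-\langle\alpha(v),i\rangle>0$, and this integer is its \emph{multiplicity}. Part (a) of the next lemma is standard; see~\cite{Stembridge}.

\begin{lemma}\label{structure}
Let $u_1\succ\cdots\succ u_k$ be the elements of colour $i$ in a heap $\Ph(\lambda)$.
\begin{enumerate}
\item[(a)] If $k\geq1$, there is exactly one neighbour $u_1^+$ above $u_1$. It has multiplicity $1$ and covers $u_1$. For $j<k$, the neighbours between $u_j$ and $u_{j+1}$ can be named $u_j^-$ and $u_{j+1}^+$ so that $u_j$ covers $u_j^-$, $u_{j+1}^+$ covers $u_{j+1}$, and one of the following holds:
\begin{enumerate}
\item[(I)] $u_j^-=u_{j+1}^+$, and this element has multiplicity $2$;
\item[(II)] $u_j^-\succ u_{j+1}^+$, and both have multiplicity $1$;
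\item[(III)] they are incomparable, have multiplicity $1$, and each of them is covered by $u_j$ and covers $u_{j+1}$.
\end{enumerate}
\item[(b)] The positions are well defined, and $\xi_{u_{j+1}}/\xi_{u_j}=t\eta_j$. Here $\eta_j=1$ in case \emph{(III)}. Otherwise $\eta_j$ is a monomial in $q^{1/2}$ and $\rho^{1/2}$ with non-negative exponents and positive degree in $\rho$.
\item[(c)] Suppose that $i=i_N$. If $\epsilon_N(\lambda)=1$, there is no neighbour below $u_k$. If $\epsilon_N(\lambda)=0$ and $k=0$, the heap contains no neighbour. If $\epsilon_N(\lambda)=0$ and $k\geq1$, there is exactly one neighbour $u_k^-$ below $u_k$; it has multiplicity $1$ and is covered by $u_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility gives
\begin{equation}\label{partial}
s_{i_{p-1}}\cdots s_{i_1}\lambda=-\sum_{v\in\Ph(\lambda),\ v<p}\alpha(v)\qquad(1\leq p\leq N+1).
\end{equation}
Every neighbour in the heap is comparable with every $u_j$. Taking $p=u_j$ in~\eqref{partial} shows that the neighbours above $u_j$ have total multiplicity $2j-1$. So the total multiplicity is $1$ above $u_1$, and $2$ between $u_j$ and $u_{j+1}$. In particular $u_j$ does not cover $u_{j+1}$, and any element which covers or is covered by $u_j$ is a neighbour. Hence a maximal neighbour below $u_j$ is covered by $u_j$, and a minimal neighbour above $u_j$ covers $u_j$. This proves (a).

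If $\epsilon_N(\lambda)=1$ in (c), then $u_k=N$ is a minimal element. If $\epsilon_N(\lambda)=0$, then~\eqref{partial} with $p=N$ shows that all neighbours together have multiplicity $2k$. This proves (c).

For (b), define the positions in the order of the word, using (a) for every colour. An element $u$ is covered only by $u^+$, except in case (III). In that case its two covers are both covered by the preceding element of its colour, with the same value of $D$, so they have equal positions and impose the same condition on $\xi_u$. Finally, $\eta_j$ equals $\rho^d$, $\xi_{u_{j+1}^+}/\xi_{u_j^-}$ and $1$ in the three cases.
\end{proof}

Let $u$ and $v$ have colour $i$; they may be equal, or lie in different heaps. The definitions give
\begin{equation}\label{neighbours}
\begin{aligned}
E(u,v^+)&=\psi\bigl(\xi_u/\xi_v;\ \sigma(u)-\sigma(v^+)\bigr),\\
E(u,v^-)&=\psi\bigl(\xi_u/(t\xi_v);\ \sigma(u)-\sigma(v^-)\bigr)=\psi\bigl(\xi_v/\xi_u;\ \sigma(v^-)-\sigma(u)\bigr)
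\end{aligned}
\end{equation}
for neighbours of multiplicity $1$. In case (I), \eqref{split} shows that the factor of the neighbour $u_j^-=u_{j+1}^+$ is the product of the two expressions~\eqref{neighbours} corresponding to its two names. We may therefore treat it as two neighbours.

Grouping the pairs within one heap by their lower element, we see that they contribute
\begin{equation}\label{grouped}
\prod_{u}\Biggl(\psi\bigl(1;\sigma(u)-\sigma(u^+)\bigr)\prod_{\substack{v\succ u\\ c(v)=c(u)}}
\frac{\psi(X;\sigma(u)-\sigma(v^+))\,\psi(X/t;\sigma(u)-\sigma(v^-))}{\psi(X;\sigma(u)-\sigma(v))\,\psi(X/t;\sigma(u)-\sigma(v))}\Biggr),
\end{equation}
where $X=\xi_u/\xi_v$, and $t$ and $\psi$ refer to the colour of $u$. All second arguments are non-negative, and all first arguments are $1$ or have positive degree in $\rho$. So every factor is finite and non-zero. The same holds for pairs in different heaps, whose arguments involve some $y_h/y_{h'}$. Thus $w(\sigma)$ is well defined. For $r=1$, the weight $W(\sigma)$ is~\eqref{grouped} with $\varphi$ in place of $\psi$.

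We also note that for $\mu=s_{i_N}\cdots s_{i_1}(\lambda_1+\cdots+\lambda_r)$, the invariance of the form gives
\begin{equation}\label{pairing}
(\beta_p,\mu)=\bigl(\alpha_{i_p},s_{i_p}\cdots s_{i_1}(\lambda_1+\cdots+\lambda_r)\bigr)=-d_{i_p}m_p.
\end{equation}

\subsection{Proof of Corollary~\ref{oneheap}}
By~\eqref{reflect} we have $w(\sigma)=\rho^{e/2}W(\sigma)$, where
$$e=\sum_{u>v}(\alpha(u),\alpha(v))\,(\sigma(u)-\sigma(v)).$$
Let $u$ have colour $i$. By~\eqref{partial}, $\sum_{v<u}(\alpha_i,\alpha(v))=-d_i$ and $\sum_{v\in\Ph}\alpha(v)=-\mu$. Hence $\sum_{v>u}(\alpha_i,\alpha(v))=-(\alpha_i,\mu)-d_i$, and the coefficient of $\sigma(u)$ in $e$ is $(\alpha_i,\mu)$.

Now replace each $z_i$ by $\rho^{-(\alpha_i,\mu)/2}z_i$ in Theorem~\ref{main}. The left-hand side becomes $\sum_\sigma W(\sigma)z^\sigma$. For $p\in P$ we have $m_p=1$, so by~\eqref{pairing} the argument $\rho^{-d_{i_p}/2}z^{\beta_p}$ becomes $z^{\beta_p}$. \qed

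\subsection{Proof of Theorem~\ref{okada}}
We use the known description of $d$-complete posets by Weyl groups. It is due to Proctor~\cite{Proctor2} and Stembridge~\cite{Stembridge}; see~\cite[Section 2]{NO}, which includes the statement on hook monomials.

\begin{proposition}\label{dictionary}
Let $P$ be a connected $d$-complete poset. Regard its top tree as a simply laced Dynkin diagram, and let $\lambda$ be the fundamental weight of the colour of the maximum. List the elements as $v_1,\dots,v_N$ so that $v_p\succ v_{p'}$ implies $p<p'$, and put $i_p=c(v_p)$. Then $\epsilon_p(\lambda)=1$ for all $p$, the map $p\mapsto v_p$ is an isomorphism from $P(\lambda)$ to $P$, and $z[H(v_p)]=z^{\beta_p}$.
\end{proposition}

Take all $d_i=1$ and $t=q\rho$. The top of $\Ph(\lambda)$ is the new maximum of $\Ph$. For distinct colours, $D(u,v)$ is $1$ if they are adjacent and $0$ otherwise. Every cover multiplies the position by $t^{1/2}$, so $X=t^\delta$. Since $\varphi_1(t^m;n)=f(n;m)$, we have $W(\sigma)=W_P(\sigma)$, and Corollary~\ref{oneheap} becomes Conjecture~\ref{conj}. \qed

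\subsection{Proof of Corollary~\ref{finite}}
As the expression is reduced, the root $s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$ is positive. A minuscule weight takes the value $0$ or $1$ on its coroot, so the word is admissible. The $\beta_p$ are distinct, and they are the positive roots made negative by $s_{i_1}\cdots s_{i_N}$. Since $\lambda_1+\cdots+\lambda_r$ is dominant, they include every positive root $\beta$ with $(\mu,\beta)<0$. By~\eqref{pairing}, $m_{\beta_p}=m_p$, and Theorem~\ref{main} gives the result. \qed

\subsection{Proof of Corollary~\ref{selberg}}
Put $q=e^{-\varepsilon}$, $\rho=q^\kappa$ and $z_i=q^{\theta_i}$, with $0<\varepsilon\leq1$. By Lemma~\ref{structure}(b), the first arguments in~\eqref{grouped} become $q^b$ with constants $b\geq0$. Hence all terms in Corollary~\ref{oneheap} are positive, and the series converges to the product.

Write $[y]=(1-q^y)/(1-q)$ and $\Gamma_q(y)=(1-q)^{1-y}(q;q)_\infty/(q^y;q)_\infty$. Then
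$$\varphi_d(q^b;n)=\frac{\Gamma_q(b+1)}{\Gamma_q(b+1+\kappa d)}\,[n+1]^{\kappa d}\,R,\qquad
R=\frac{\Gamma_q(n+b+1+\kappa d)}{\Gamma_q(n+b+1)\,[n+1]^{\kappa d}}.$$
For $y>0$ and $a\geq0$, concavity gives $1\leq[y+a]/[y]\leq1+a/y$. For $0\leq a\leq1$, the logarithmic convexity of $\Gamma_q$ then gives
$$\frac{y}{y+a}\leq\frac{\Gamma_q(y+a)}{\Gamma_q(y)[y]^a}\leq1.$$
Together with $\Gamma_q(y+1)=[y]\Gamma_q(y)$, these inequalities show that $R$ lies between two positive constants and tends to $1$ as $n\to\infty$, uniformly in $q$.

In~\eqref{grouped}, the quotients $\Gamma_q(b+1)/\Gamma_q(b+1+\kappa d)$ cancel, except for one with $b=0$ for each $u$. Thus Corollary~\ref{oneheap} reads
\begin{equation}\label{riemann}
(1-q)^{|P|}\sum_\sigma R(\sigma)M(\sigma)^\kappa q^{\theta\cdot\sigma}
=\prod_{p\in P}\frac{\Gamma_q(\theta(\beta_p))\,\Gamma_q(1+\kappa d_{i_p})}{\Gamma_q(\theta(\beta_p)+1+\kappa d_{i_p})}.
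\end{equation}
Here $\theta\cdot\sigma=\sum_u\theta_{c(u)}\sigma(u)$, the term $R(\sigma)$ is a product of a fixed number of factors $R^{\pm1}$, and
$$M(\sigma)=\prod_{u\prec v}\bigl(1-q^{\sigma(u)-\sigma(v)+1}\bigr)^{-(\alpha(u),\alpha(v))}.$$

For $\zeta\in(0,\infty)^P$, let $\sigma=\lfloor\zeta/\varepsilon\rfloor$. Put $h_{\varepsilon,\kappa}(\zeta)=R(\sigma)M(\sigma)^\kappa e^{\theta\cdot(\zeta-\varepsilon\sigma)}$ if $\sigma$ is a $P$-partition, and $h_{\varepsilon,\kappa}(\zeta)=0$ otherwise. Up to a factor tending to $1$, the left-hand side of~\eqref{riemann} is the integral of $h_{\varepsilon,\kappa}$ against the finite measure $e^{-\theta\cdot\zeta}d\zeta$.

The function $h_{\varepsilon,\kappa}^2$ is at most a constant times $h_{\varepsilon,2\kappa}$, whose integral is bounded by~\eqref{riemann} with $2\kappa$ in place of $\kappa$. So the $h_{\varepsilon,\kappa}$ are uniformly integrable. As $\varepsilon\to0$, they converge almost everywhere to $\prod_{u\prec v}(1-x_u/x_v)^{-\kappa(\alpha(u),\alpha(v))}$ times the indicator of $\mathcal O$, where $x_u=e^{-\zeta_u}$. Passing to the limit in~\eqref{riemann} proves the corollary. \qed

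\section{Proof of Theorem~\ref{main}}
We first compare two series by showing that, after division by suitable infinite products, their coefficients satisfy the same recurrence. This lets us sum over all the values of one colour. We then conclude by induction on the length of the word.

\subsection{The recurrence}
In this subsection $t$ is an independent variable, $\tau=t/q$, $F(x)=F(x;t)$ and $\varphi(x;n)=(tx;q)_n/(qx;q)_n$. For $a=(a_1,\dots,a_k)$, $b=(b_1,\dots,b_l)$ and $\nu\in\N^k$, let
$$T_\nu(a;b)=\prod_{j,h=1}^k\frac{\varphi(a_j/a_h;\nu_j)}{\varphi(a_j/a_h;\nu_j-\nu_h)}\ \prod_{j=1}^k\prod_{h=1}^l\varphi(a_j/b_h;\nu_j),$$
and let $Z(a;b;z)=\sum_\nu T_\nu(a;b)z^{|\nu|}$, where $|\nu|$ is the sum of the entries of $\nu$. We write $1/a=(1/a_1,\dots,1/a_k)$.

\begin{proposition}\label{transformation}
For $k\geq l$,
$$Z(a;b;z)=Z(1/b;1/a;z)\prod_{j=l}^{k-1}F(\tau^jz).$$
\end{proposition}

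This transformation is not new. It goes back to Langer, Schlosser and Warnaar~\cite{LSW}, and it is also known as a wall-crossing formula~\cite{HYY,OS}. We prove it in the normalisation that we need. A cancellation of poles like the one in Lemma~\ref{poles} is used in~\cite{BDKK}.

Define rational functions $C_n$ and $C_n^*$, equal to $0$ for $n<0$, by
$$\frac{Z(a;b;z)}{\prod_{j=0}^{k-1}F(\tau^jz)}=\sum_{n\geq0}C_n(a;b)z^n,\qquad C_n^*(a;b)=C_n(1/b;1/a).$$
We have to show that $C_n=C_n^*$. Assume that $k\geq1$, with $l$ arbitrary, and regard both as functions of $a_k$. We give $q$, $t$ and the other variables multiplicatively independent complex values with $0<|q|<1$. Such values are Zariski dense, so nothing is lost.

Let $g(x)=(qx;q)_\infty/(tx;q)_\infty$, so that $\varphi(x;n)=g(q^nx)/g(x)$. The zeros of $g$ are simple and lie at $q^{-1},q^{-2},\dots$, and its poles lie in $t^{-1}q^{\Z}$. Put
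$$\Pi(a;b)=\prod_{j,h}g(a_j/b_h),\qquad
\Omega(x)=\frac{\prod_{j,h}g(x_j/a_h)\prod_{j,h}g(x_j/b_h)}{\prod_{j\neq h}g(x_j/x_h)}.$$
The function $\Omega$ is symmetric in $x_1,\dots,x_k$, and also in the $k+l$ variables $a_j,b_h$ taken together. We have
\begin{equation}\label{omega}
g(1)^k\,\Pi(a;b)\,T_\nu(a;b)=\Omega(x),\qquad x_j=a_jq^{\nu_j}.
\end{equation}

\begin{lemma}\label{poles}
As functions of $a_k$ on the Riemann sphere, $C_n$ and $C_n^*$ have at most simple poles at the points $q^{-p}b_h$ with $p\geq1$, and no other poles. Their values at $a_k=0$ are $C_n(a';b)$ and $C_n^*(a';b)$ respectively, where $a'=(a_1,\dots,a_{k-1})$.
\end{lemma}

\begin{proof}
We have $\varphi(0;n)=1$ and $\varphi(\infty;n)=\tau^n$, so there is no pole at $0$ or $\infty$. The term $T_\nu(1/b;1/a)$ depends on $a_k$ only through $\prod_h\varphi(a_k/b_h;\nu_h)$, which proves the assertions about $C_n^*$.

At $a_k=0$, the factors of $T_\nu(a;b)$ which involve $a_k$ or $\nu_k$ reduce to $\varphi(1;\nu_k)\tau^{(k-1)\nu_k}$. Hence $Z(a;b;z)$ becomes $F(\tau^{k-1}z)Z(a';b;z)$, which gives the value of $C_n$.

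Since
$$\frac{\varphi(a_j/a_h;\nu_j)}{\varphi(a_j/a_h;\nu_j-\nu_h)}=\varphi(q^{\nu_j-\nu_h}a_j/a_h;\nu_h),$$
the only possible poles of $T_\nu(a;b)$ are simple poles at the points $q^{-p}b_h$ and poles at the points $q^sa_j$, with $j<k$ and $s\in\Z$. It remains to show that the latter cancel in the sum.

Write $a_k=q^sa_jy$. At $y=1$, the product $\Pi$ is finite and non-zero, so by~\eqref{omega} we may work with $\Omega$. The only part of its denominator which can vanish is
$$G(x_k/x_j)=G(q^ey),\qquad\text{where } G(x)=g(x)g(1/x),\quad e=s+\nu_k-\nu_j.$$
It has a simple zero at $y=1$ if $e\neq0$, and no zero if $e=0$. The numerator of $\Omega$ contains $g(q^{\nu_j-s}/y)\,g(q^{\nu_k+s}y)$. So there is a pole only if
$$e\neq0,\qquad\nu_j-s\geq0,\qquad\nu_k+s\geq0.$$

On the set of such $\nu$, replace $(\nu_j,\nu_k)$ by $(\nu_k+s,\nu_j-s)$. This is an involution without fixed points, which preserves $|\nu|$ and changes $e$ into $-e$. At $y=1$ it exchanges $x_j$ and $x_k$, so it preserves the value of $G(x_k/x_j)\Omega(x)$. But $G(q^ey)$ and $G(q^{-e}y)=G(q^e/y)$ have opposite derivatives at $y=1$. Hence the residues cancel in pairs.
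\end{proof}

\begin{lemma}\label{recurrence}
Let $p\geq1$, and let $(\tilde a;\tilde b)$ be obtained from $(a;b)$ by exchanging $a_k$ and $b_h$. Then
$$\lim_{a_k\to q^{-p}b_h}\Pi(a;b)\,C_n(a;b)=\Pi(\tilde a;\tilde b)\,C_{n-p}(\tilde a;\tilde b)\Big|_{a_k=q^{-p}b_h},$$
and the same recurrence holds for $C_n^*$.
\end{lemma}

\begin{proof}
At $a_k=q^{-p}b_h$, the right-hand side of~\eqref{omega} is finite and contains the factor $g(x_k/b_h)=g(q^{\nu_k-p})$. It therefore vanishes if $\nu_k<p$. If $\nu_k\geq p$, then $x_k=b_hq^{\nu_k-p}$. By the symmetry of $\Omega$, we then obtain the corresponding expression for $(\tilde a;\tilde b)$, with $\nu_k$ replaced by $\nu_k-p$. So $\Pi(a;b)Z(a;b;z)$ tends coefficientwise to $z^p\,\Pi(\tilde a;\tilde b)Z(\tilde a;\tilde b;z)$. Dividing by $\prod_{j=0}^{k-1}F(\tau^jz)$ gives the recurrence for $C_n$.

We have $\Pi(1/b;1/a)=\Pi(a;b)$, and the specialisation can be written as $1/b_h=q^{-p}/a_k$. The same argument therefore applies to $Z(1/b;1/a;z)$.
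\end{proof}

\begin{proof}[Proof of Proposition~\ref{transformation}]
We show that $C_n=C_n^*$ for all $k$ and $l$, by induction on $n+k+l$. This is clear if $k=l=0$. As the statement is symmetric, we may assume that $k\geq1$. By Lemma~\ref{recurrence} and the induction hypothesis, $\Pi\cdot(C_n-C_n^*)$ vanishes at $a_k=q^{-p}b_h$. Since $\Pi$ has a simple zero there, $C_n-C_n^*$ has no pole there. By Lemma~\ref{poles} it has no pole at all, so it equals its value $C_n(a';b)-C_n^*(a';b)$ at $a_k=0$. This is zero by the induction hypothesis.
\end{proof}

\subsection{Summing over one colour}
We return to the setting of Theorem~\ref{main}, with $N\geq1$. Put $i=i_N$, $m=m_N$, $t=t_{d_i}$, $\tau=\rho^{d_i}$ and $\psi=\psi_{d_i}$. We mark with a prime the objects attached to the word $i_1\cdots i_{N-1}$. The poset $\Ph'$ is obtained from $\Ph$ by deleting $m$ minimal elements of colour $i$, and the remaining elements keep their positions.

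Let $L$ and $L'$ be the sets of elements of colour $i$ in $P$ and $P'$. By Lemma~\ref{structure}, the neighbours in $\Ph$, listed with multiplicity, are exactly the $u^+$ for $u\in L$ and the $u^-$ for $u\in L'$.

Fix an order-reversing map $\pi:\Ph\setminus L\to\N$ which vanishes on the tops. Put $A_u=\pi(u^+)$ for $u\in L$ and $B_u=\pi(u^-)$ for $u\in L'$, so that $A_u\leq B_u$ for $u\in L'$. For $J\in\{L,L'\}$, let $\mathcal B_J$ be the set of $n\in\Z^J$ with $n_u\geq A_u$ for $u\in J$ and $n_u\leq B_u$ for $u\in L'$. For $n\in\mathcal B_J$, define a rational function of independent variables $(x_u)_{u\in L}$ by
$$V_J(n)=\prod_{u\in J}\frac{\prod_{v\in L}\psi(x_u/x_v;n_u-A_v)\ \prod_{v\in L'}\psi(x_v/x_u;B_v-n_u)}{\prod_{v\in J}\psi(x_u/x_v;n_u-n_v)}.$$

\begin{lemma}\label{local}
We have
$$\sum_{n\in\mathcal B_L}V_L(n)z^{|n|}=\prod_{j=0}^{m-1}F(\tau^{j-m/2}z;t)\sum_{n\in\mathcal B_{L'}}V_{L'}(n)z^{|A|+|B|-|n|}.$$
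\end{lemma}

\begin{proof}
Let $k=|L|$ and $l=|L'|$, so that $m=k-l$. Put $a_u=x_uq^{A_u}$ and $b_u=tx_uq^{B_u}$. No quotient of two of these $k+l$ quantities is a power of $q$, so Proposition~\ref{transformation} can be specialised to them.

By~\eqref{cocycle} and~\eqref{reflect},
\begin{align*}
\psi(x_u/x_v;A_u+\nu_u-A_v)&=\psi(x_u/x_v;A_u-A_v)\,\psi(a_u/a_v;\nu_u),\\
\psi(x_v/x_u;B_v-A_u-\nu_u)&=\psi(x_v/x_u;B_v-A_u)\,\psi(a_u/b_v;\nu_u),\\
\psi(x_u/x_v;B_u-\nu_u-A_v)&=\psi(x_u/x_v;B_u-A_v)\,\psi(a_v/b_u;\nu_u),\\
\psi(x_v/x_u;B_v-B_u+\nu_u)&=\psi(x_v/x_u;B_v-B_u)\,\psi(b_v/b_u;\nu_u).
\end{align*}
Applying~\eqref{cocycle} to the denominators as well, we obtain
\begin{align*}
V_L(A+\nu)&=V_L(A)\,\tau^{-(k+l)|\nu|/2}\,T_\nu(a;b)&&(\nu\in\N^L),\\
V_{L'}(B-\nu)&=V_{L'}(B)\,\tau^{-(k+l)|\nu|/2}\,T_\nu(1/b;1/a)&&(\nu\in\N^{L'}).
\end{align*}
The terms which fall outside $\mathcal B_L$ or $\mathcal B_{L'}$ vanish, because $\psi(1;n)=0$ for $n<0$. Moreover
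$$V_L(A)=\prod_{u\in L,\ v\in L'}\psi(x_v/x_u;B_v-A_u)=V_{L'}(B).$$
The two sums in the lemma are therefore $V_L(A)z^{|A|}$ times $Z(a;b;\tau^{-(k+l)/2}z)$ and $Z(1/b;1/a;\tau^{-(k+l)/2}z)$ respectively. Proposition~\ref{transformation} completes the proof.
\end{proof}

We now replace the variables $x_u$ by the positions. This needs some care, because not every $n\in\mathcal B_L$ extends $\pi$ to a $P$-partition.

\begin{lemma}\label{specialise}
For $n\in\mathcal B_L$, the function $V_L(n)$ is regular at $(x_u)=(\xi_u)$. If $\pi$ and $n$ together form a $P$-partition, its value there is the product of all the factors $E(u,v)$ which involve an element of colour $i$. Otherwise its value is $0$. The same holds for $L'$ and $P'$.
\end{lemma}

\begin{proof}
The factors of $V_J(n)$ with $u=v$ are non-zero constants. The zeros and poles of $\psi(x;n)$ lie in $q^{\Z}\cup t^{-1}q^{\Z}$. So by Lemma~\ref{structure}(b), a factor with $u\neq v$ is finite and non-zero at $(\xi_u)$, unless its argument is $x_u/x_v$ for two consecutive elements $u\succ v$ of colour $i$ in case (III).

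For such a pair, put $\eta=x_v/(tx_u)$, which specialises to $1$. By~\eqref{reflect}, the exceptional factors are
\begin{equation}\label{exceptional}
\frac{\psi(\eta;A_v-n_u)\,\psi(\eta;n_v-B_u)}{\psi(\eta;n_v-n_u)}\quad\text{if }v\in J,
\qquad\psi(\eta;A_v-n_u)\quad\text{if }v\notin J.
\end{equation}
At $\eta=1$, the function $\psi(\eta;n)$ is finite and non-zero if $n\geq0$, and has a simple zero if $n<0$. If the denominator in~\eqref{exceptional} vanishes, then $A_v\leq n_v<n_u\leq B_u$, so both factors of the numerator vanish too. Hence~\eqref{exceptional} is regular at $\eta=1$. It is non-zero there exactly when
\begin{equation}\label{extra}
n_u\leq A_v,\qquad\text{and}\qquad n_v\geq B_u\ \text{ if }v\in J.
\end{equation}

By Lemma~\ref{structure}, the inequalities~\eqref{extra} and those defining $\mathcal B_J$ are precisely the conditions imposed by the covers which involve an element of $J$. So they all hold if and only if $\pi$ and $n$ form an order-reversing map. In that case, \eqref{neighbours} identifies the numerator of $V_J(n)$ with the factors $E$ joining $J$ to the neighbours, and the denominator gives the factors $E$ within $J$. All other factors involving $J$ are equal to $1$.
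\end{proof}

\subsection{The induction}
Write $S(z)=\sum_\sigma w(\sigma)z^\sigma$, and let $S'(z)$ be the corresponding series for $P'$. Every $P'$-partition satisfies $\sigma(u)\leq\sigma(u^-)$ for $u\in L'$. Hence $S'$ belongs to the ring
$$\mathcal R=\K[z_i,z_i^{-1}][[z_j:j\neq i]].$$
The substitution $z^\beta\mapsto z^{s_i\beta}$ preserves the degree in every $z_j$ with $j\neq i$. It therefore defines a continuous automorphism of $\mathcal R$, which we also denote by $s_i$.

\begin{lemma}\label{equation}
We have
$$S(z)=\prod_{j=0}^{m-1}F(\tau^{j-m/2}z_i;t)\cdot s_iS'(z).$$
\end{lemma}

\begin{proof}
For each $\pi$, specialise Lemma~\ref{local} at $x_u=\xi_u$ and $z=z_i$. Multiply it by $z^\pi$ and by the factors $E(u,v)$ with $u,v\notin L$, which are the same for $P$ and $P'$. By Lemma~\ref{specialise}, the left-hand side becomes the contribution to $S$ of the $P$-partitions extending $\pi$.

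On the right-hand side, a $P'$-partition $\sigma'$ made of $\pi$ and $n$ appears with its weight $w'(\sigma')$ and the monomial $z^\pi z_i^{|A|+|B|-|n|}$. Since
$$|A|+|B|=-\sum_{v\in P\setminus L}\langle\alpha(v),i\rangle\,\pi(v),$$
this monomial is $s_i(z^{\sigma'})$. Only finitely many $\pi$ have a given $z^\pi$, so we may sum over $\pi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $N$. For $N=0$, both sides equal $1$. Assume that the theorem holds for $i_1\cdots i_{N-1}$, and put $\mu'=s_{i_{N-1}}\cdots s_{i_1}(\lambda_1+\cdots+\lambda_r)$.

Let $p<N$ with $m_p>0$. Then $\beta'_p$ is a positive root, and $(\beta'_p,\mu')<0$ by~\eqref{pairing}. On the other hand, $(\alpha_i,\mu')=d_im\geq0$. So $\beta_p'$ is not a multiple of $\alpha_i$. As $s_i$ permutes the positive roots other than $\alpha_i$, the root $\beta_p=s_i\beta_p'$ is positive.

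It also follows that every factor of the product for $S'$ lies in $\mathcal R$, and $s_i$ acts on it by replacing $z^{\beta'_p}$ with $z^{\beta_p}$. Thus $s_iS'$ is the part of the product in Theorem~\ref{main} with $p<N$. Since $\beta_N=\alpha_i$, Lemma~\ref{equation} supplies the factors with $p=N$.
\end{proof}

\end{document}
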